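\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\pL}{\pi_{\cL}}
\newcommand{\dv}{\operatorname{div}}
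\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nt}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[From Boltzmann to Navier-Stokes without derivatives]{From Boltzmann to incompressible Navier-Stokes without derivatives: bounded and critical data with polynomial weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cutoff Boltzmann equation on the three-dimensional torus in the incompressible Navier-Stokes scaling. We prove that the perturbative Cauchy theory in $L^1_vL^\infty_x(\jp{v}^k)$, $k>2$, holds uniformly in the Knudsen number. No derivative and no preparation of the datum is needed. The fluctuation only has to be small in the critical Morrey space, and its amplitude may be as large as a small multiple of the inverse Knudsen number. For bounded data of any size, the solution lives as long as the Navier-Stokes-Fourier solution and converges to it uniformly for positive times, up to an acoustic wave. We also show that sound amplifies bounded data by a factor $t^{-3/4}$, so that our short-time estimate is optimal.
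\end{abstract}

\maketitle

\textbf{Keywords:} Boltzmann equation; incompressible Navier-Stokes limit; rough data; Morrey spaces; acoustic focusing.

\tableofcontents

\section{Introduction}

The density $f(t,x,v)$ of a dilute gas on $\T^3=\R^3/\Z^3$, with Knudsen number $\eps\in(0,1]$ and observed on the diffusive time scale, solves
$$\partial_tf+\frac1\eps v\cdot\nabla_xf=\frac1{\eps^2}Q(f,f).$$
Here
$$Q(f,g)=\frac12\int_{\R^3\times\mathbb S^2}B\,\big[f'g'_*+f'_*g'-fg_*-f_*g\big]\,dv_*d\sigma,$$
where primes and stars denote evaluation at $v_*$ and at $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. Let $\theta$ be the angle between $\sigma$ and $v-v_*$. Throughout the paper
\begin{equation}\label{B}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad\gamma\in[0,1],\qquad b\text{ continuous and positive on }[-1,1].
\end{equation}
This includes hard spheres.

\subsection{The problem and its motivations}
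Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\cL h=2Q(\mu,h)$. Writing $f=\mu+\eps h$ gives
\begin{equation}\label{LBE}
\partial_th=\cG_\eps h+\frac1\eps Q(h,h),\qquad\cG_\eps=\frac1{\eps^2}\cL-\frac1\eps v\cdot\nabla_x.
\end{equation}
As $\eps\to0$, the density, velocity and temperature of $h$ are expected to solve the Navier-Stokes-Fourier system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\nu_u\Delta u,\quad\partial_t\theta+u\cdot\nabla\theta=\nu_\theta\Delta\theta,\quad\dv u=0,\quad\varrho+\theta=0.
\end{equation}
Neither model needs derivatives of its datum. For fixed $\eps$, equation \eqref{LBE} is well posed for small data in $L^1_vL^\infty_x(\jp v^k)$, $k>2$, by Gualdani, Mischler and Mouhot \cite{GMM}. The Navier-Stokes equations are well posed in $L^3$ \cite{Ka1}, and for small data in critical Morrey spaces \cite{Ka2} and in $BMO^{-1}$ \cite{KT}. We ask whether the passage from one model to the other needs derivatives, and we show that it does not.

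\subsection{Existing results}
Strong solutions with bounds independent of $\eps$ were first built in Sobolev spaces with Gaussian weight \cite{BU,Gu,Br}. Briant, Merino-Aceituno and Mouhot \cite{BMM} lowered the weight to $\jp v^k$, $k>2$, and removed the velocity derivatives. Their theorem, which is our starting point, covers small data in $L^1_vH^\beta_x(\jp v^k)$ with $\beta$ large.

Gallagher and Tristani \cite{GT} reached large data, up to the lifespan of the fluid solution, with $H^s_x$ regularity, $s>3/2$. Gervais \cite{Ge} did so in $L^1_vH^s_x(\jp v^k)$ for $k>3$ and $s>3/2$, assuming on the torus that the fluid part is well prepared; see also \cite{GL}. Carrapatoso, Gallagher and Tristani \cite{CGT} obtained fluid solutions with well-prepared $H^{1/2}$ data as limits of kinetic solutions. Their kinetic data are mollified and lie in $H^s_x$, $s>3/2$.

The $L^2$--$L^6$--$L^\infty$ method \cite{EGKM,GJZ} avoids Sobolev embeddings, but it estimates $\partial_th$ and so needs this derivative to be controlled initially. Renormalized solutions need no regularity \cite{GSR}, but that theory gives neither uniqueness nor pointwise bounds. For $\eps=1$ in the whole space, Chen, Shen and Zhang \cite{CSZ} recently showed that the stability threshold for hard spheres in the scale $H^s_x$ is $s=1$.

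\subsection{Contributions and strategy}
In dimension three we remove all the derivatives from the theorem of \cite{BMM}, and we replace its smallness assumption by a scale-invariant one (Theorem \ref{th:small}). We then remove smallness as well, on the lifespan of \eqref{NS}, and identify the strong limit (Theorem \ref{th:large}).

The obstacle is sound. Acoustic waves travel around the torus many times before viscosity damps them, and they can focus. Theorem \ref{th:lin} shows that a bounded datum can reach the size $t^{-3/4}$. This exceeds the bound $t^{-1/2}$ on which the fixed point arguments for \eqref{NS} rest. We get past this in three steps.

First, we split the solution in two as in \cite{BMM}, but with a different operator: the projection on the fluid moments at low spatial frequency. One piece is rough and dies out in an initial layer. The other is Gaussian in $v$ and smooth in $x$.

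Second, we use that focusing is brief. In dimension three, a damped wave with critical Morrey datum is square integrable in time at each fixed point. This controls the incompressible modes, through norms in the spirit of \cite{KT}.

Third, we control the acoustic modes by Strichartz estimates, as is classical for low Mach number limits in the whole space \cite{DG,FZZ}. Here they are localised to sound cones. The problem sits exactly at the endpoint $L^2_tL^\infty_x$, where these estimates fail \cite{KM}. We replace the endpoint by $L^q_tL^p_x$ estimates with constant $\sqrt p$ and argue in the manner of Yudovich \cite{Yu}. This loses a small power of the frequency, which viscosity recovers.

Once the solution has become smooth, large data are handled by the filtering method \cite{Sc} and the known structure of acoustic resonances \cite{LM,Ma,Da}.

\subsection{Organization of the article}
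Section \ref{sec:main} states the results. Section \ref{sec:lin} studies the linear operator and proves Theorem \ref{th:lin}. Section \ref{sec:apriori} proves the main \textit{a priori} estimate, and Section \ref{sec:proofs} deduces Theorems \ref{th:small} and \ref{th:large} from it.

\section{Main results}\label{sec:main}

\subsection{Notations}
\textbf{Function spaces.} We write $\jp\cdot=\sqrt{1+|\cdot|^2}$, fix $k>2$, and set $m_0=\jp v^k$ and $m_1=\mu^{-1/2}$. The norm of $L^p(m)$ is $\norm{fm}_{L^p}$. If $Y$ is a norm on functions of $x$ or of $(t,x)$, we put
$$\norm g_{m,Y}=\int_{\R^3}\norm{g(\cdot,v)}_Y\,m(v)\,dv,\qquad\norm g_\cE=\norm g_{m_0,L^\infty}.$$
Thus $\cE=L^1_vL^\infty_x(\jp v^k)$. For a function of period $L$ on $\R^3$ and $0\leq R\leq L$, we define the Morrey norms
$$\norm F_{\cM_R}=\sup_{x\in\R^3}\ \sup_{R\leq\rho\leq L}\ \rho^{-1/2}\norm F_{L^2(B(x,\rho))},\qquad\cM=\cM_0.$$
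In this section $L=1$, and $L^\infty\subset L^3\subset L^{3,\infty}\subset\cM\subset L^2$. Unless stated otherwise, the constants in $\lesssim$ depend only on $k$ and $B$.

\textbf{Linear Boltzmann operator.} We have $\cL=\cK-\nu$, where $\nu(v)\approx\jp v^\gamma$ is the collision frequency. The kernel $\cN$ of $\cL$ consists of the functions $\big(\varrho+u\cdot v+\theta\frac{|v|^2-3}2\big)\mu$, which we identify with triples $(\varrho,u,\theta)$. The orthogonal projection on $\cN$ in $H=L^2(\mu^{-1/2})$ is denoted by $\pL$. It extends to $L^1(\jp v^2)$.

On $\cN$-valued functions of zero mean, $\sA=\pL\,v\cdot\nabla_x$ is the skew-adjoint acoustic operator
$$\sA(\varrho,u,\theta)=\big(\dv u,\ \nabla(\varrho+\theta),\ \tfrac23\dv u\big),$$
with sound speed $c=\sqrt{5/3}$. The orthogonal projection on $\ker\sA$ maps $(\varrho,u,\theta)$ to $(-\bar\theta,\mathbb Pu,\bar\theta)$, where $\bar\theta=\frac35\theta-\frac25\varrho$ and $\mathbb P$ is the Leray projector.

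A \emph{solution} of \eqref{LBE} is a function that satisfies the equation integrated along characteristics, with $\norm{h(t)}_\cE$ locally bounded and $\norm{\nu h(t)}_\cE$ locally integrable in $t\geq0$. All data are normalised by
\begin{equation}\label{mean}
\int_{\T^3}\pL h_{in}\,dx=0.
\end{equation}

\subsection{A result about the linear part}
Let $S_{\cG_\eps}(t)$ be the solution operator of $\partial_th=\cG_\eps h$. Our first theorem limits what can be true for bounded data.

\begin{theorem}\label{th:lin}
There is $c_0>0$ with the following property. For every $t\in(0,1]$ there is a nonzero trigonometric polynomial $\varrho_{in}$ of zero mean such that
$$\limsup_{\eps\to0}\norm{S_{\cG_\eps}(t)(\varrho_{in}\mu)}_\cE\geq c_0\,t^{-3/4}\norm{\varrho_{in}\mu}_\cE.$$
\end{theorem}

\subsection{Cauchy theory and hydrodynamic limit}

\begin{theorem}\label{th:small}
Assume \eqref{B} and $k>2$. There are $\eta_0,\lambda_0,C>0$ such that the following holds for every $\eps\in(0,1]$. If $h_{in}\in\cE$ satisfies \eqref{mean} and
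$$[h_{in}]_\eps:=\norm{h_{in}}_{m_0,\cM}+\eps\norm{h_{in}}_\cE\leq\eta_0,$$
then \eqref{LBE} has a unique global solution, and for all $t\geq0$
\begin{equation}\label{decay}
\norm{h(t)}_{m_0,L^2}+\big(\eps+t^{3/4}\big)\norm{h(t)}_\cE\leq Ce^{-\lambda_0t}\,[h_{in}]_\eps.
\end{equation}
If $\mu+\eps h_{in}\geq0$, then $\mu+\eps h\geq0$. In particular, all this holds as soon as $\norm{h_{in}}_\cE$ is smaller than a constant independent of $\eps$.
\end{theorem}

For data in $L^3(\T^3)$, Kato's method \cite{Ka1} gives a maximal solution of \eqref{NS} in $C([0,T^*);L^3)$. It is smooth for $t>0$, and $\sqrt t\norm{(u,\theta)(t)}_{L^\infty}\to0$ as $t\to0$. If $T^*=\infty$ and the data have zero mean, it decays exponentially in every Sobolev norm. The coefficients $\nu_u,\nu_\theta$ are the usual ones, recalled in Section \ref{sub:fluid}.

\begin{theorem}\label{th:large}
Assume \eqref{B} and $k>2$. Let $h^\eps_{in}\in\cE$ satisfy \eqref{mean} and, as $\eps\to0$,
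$$\norm{h^\eps_{in}-h_{in}}_{m_0,L^3}+\eps\norm{h^\eps_{in}}_\cE\to0.$$
For example, $h_{in}^\eps=h_{in}$ may be any element of $\cE$ satisfying \eqref{mean}. Let $h^{NS}=(-\theta,u,\theta)$ be the maximal solution of \eqref{NS} whose datum is the projection of $\pL h_{in}$ on $\ker\sA$. Let $T<T^*$, or $T=\infty$ if $T^*=\infty$.

Then for $\eps$ small enough, \eqref{LBE} has a unique solution $h_\eps$ up to time $T$. It satisfies $\mu+\eps h_\eps\geq0$ if this holds initially. For every $\tau>0$,
$$\lim_{\eps\to0}\ \sup_{\tau\leq t<T}\norm{h_\eps(t)-h^{NS}(t)-e^{-t\sA/\eps}\,\sW(t)}_\cE=0.$$
The acoustic profile $\sW$ does not depend on $\eps$, solves \eqref{acoustic} below, and vanishes if $\pL h_{in}\in\ker\sA$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For fixed $\eps$ and $t$, the solution with datum $\delta h_{in}$ is $\delta S_{\cG_\eps}(t)h_{in}+O(\delta^2)$. By Theorem \ref{th:lin}, the exponent $3/4$ in \eqref{decay} therefore cannot be lowered, even with $\norm{h_{in}}_\cE$ on the right-hand side.
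\item A norm on $\R^3$ which is invariant under translations and under the scaling of \eqref{NS}, and which controls the local $L^2$ norm, controls the Morrey norm. In this sense $\cM$ is the largest critical space of data with locally finite energy. The condition on $\eps\norm{h_{in}}_\cE=\norm{f_{in}-\mu}_\cE$ is that of \cite{GMM}.
\item The arXiv version of \cite{BMM} also states a uniform bound in spaces based on $W^{\beta,1}_x$. The kernels of Section \ref{sub:sharp} are large in $L^1$, which excludes such a bound for ill-prepared data. We therefore compare only with the $H^\beta_x$ case.
\item We treat neither other dimensions nor the weight $k=2$. Unlike those of \cite{BMM}, our constants are not constructive.
\end{enumerate}
\end{remark}

\section{The linear part: fluid modes, damping, and proof of Theorem \ref{th:lin}}\label{sec:lin}

\subsection{Kinetic units and classical facts}
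Put $L=1/\eps$ and $g(t,x,v)=\eps h(\eps^2t,\eps x,v)$. Then $g$ has period $L$ and
\begin{equation}\label{kin}
\partial_tg=\cG g+Q(g,g),\qquad\cG=\cL-v\cdot\nabla_x.
\end{equation}
The Morrey norm of the datum is unchanged, and $\norm{g_{in}}_\cE=\eps\norm{h_{in}}_\cE$. All estimates will be uniform in $L\geq1$. We write $D=-i\nabla_x$ and $\cG(\xi)=\cL-iv\cdot\xi$.

We use the following results of Grad \cite{Gr}, \cite[Ch.~7]{CIP}. On $H$, the operator $\cL$ is self-adjoint and nonpositive with a spectral gap, and $\cK$ is compact. The kernel $\mathsf k(v,v_*)$ of $\cK$ is continuous off the diagonal. The kernel $\tilde{\mathsf k}=\mu^{-1/2}(v)\,\mathsf k\,\mu^{1/2}(v_*)$ is symmetric and satisfies, for $n\geq0$,
\begin{equation}\label{grad}
|\tilde{\mathsf k}|\lesssim\frac{e^{-|v-v_*|^2/10}}{|v-v_*|},\qquad\int|\tilde{\mathsf k}|\jp{v_*}^{-n}dv_*\leq C_n\jp v^{-n-1}.
\end{equation}
Setting $Z_n=L^\infty(\jp v^nm_1)$, it follows that $\cK$ maps $L^1(m_1)$ to $H$, $H$ to $Z_0$, and $Z_n$ to $Z_{n+1}$.

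Let $Q^{abs}$ be $Q$ with all signs positive. For $m=m_0$ or $m_1$ we have $m(v')\lesssim m(v)m(v_*)$, and $B\lesssim\nu+\nu_*$. Hence
\begin{equation}\label{Q}
\|Q^{abs}(f,g)\|_{L^1(m)}\lesssim\norm f_{L^1(\nu m)}\norm g_{L^1(m)}+\norm f_{L^1(m)}\norm g_{L^1(\nu m)}.
\end{equation}
By Minkowski's inequality, \eqref{Q} turns any product estimate in $(t,x)$ into an estimate for $Q$.

\subsection{The fluid modes}\label{sub:fluid}
On $\cN$, the matrix $\pL(v\cdot\xi)$ has eigenvalues $jc|\xi|$, $j\in\{0,\pm1\}$, with orthogonal eigenprojections $\Pi_j$. Set
$$\sD(\xi)=-\pL(v\cdot\xi)\cL^{-1}(1-\pL)(v\cdot\xi)\geq0.$$
For $\xi\neq0$ the kernel of $\sD(\xi)$ is spanned by $\mu$, which is not an eigenvector of $\pL(v\cdot\xi)$. So $\Pi_j\sD\Pi_j$ is positive definite on the range of $\Pi_j$. By orthogonal invariance, $\bar\sD=\sum_j\Pi_j\sD\Pi_j$ equals $\nu_u|\xi|^2$ on transverse velocities, $\nu_\theta|\xi|^2$ on $(-1,0,1)$, and $\nu_a|\xi|^2$ on the two acoustic modes, with $\nu_u,\nu_\theta,\nu_a>0$.

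The next lemma is a form of the expansion of Ellis and Pinsky \cite{EP}.

\begin{lemma}\label{lem:fluid}
There are $\xi_0\in(0,1]$, $\sigma_0>0$ and operators $\Phi(\xi):\cN\to Z_n$ (for all $n$), $\Psi(\xi):L^1(m_1)\to\cN$ and $\Lambda(\xi):\cN\to\cN$, smooth in $|\xi|\leq\xi_0$, with the following properties.
\begin{enumerate}
\item[(i)] $\Psi\Phi=\mathrm{Id}$, $\cG(\xi)\Phi=\Phi\Lambda$, $\Psi\cG(\xi)=\Lambda\Psi$, $\Phi(0)=\mathrm{Id}$ and $\Psi(0)=\pL$.
\item[(ii)] $\Lambda(\xi)=-i\pL(v\cdot\xi)-\sD(\xi)+O(|\xi|^3)$, and $\nabla_\xi\Psi(0)F=i\pL(v\cL^{-1}F)$ if $F\in Z_4$ and $\pL F=0$.
\item[(iii)] For $\xi\neq0$ we have $e^{t\Lambda(\xi)}=\sum_je^{-ijct|\xi|}a_j(t,\xi)$, where
$$|\partial_\xi^\alpha a_j(t,\xi)|\leq C_\alpha|\xi|^{-|\alpha|}e^{-\sigma_0t|\xi|^2}.$$
Moreover $a_0(t,\xi)=a_0(0,\xi)e^{t\Lambda(\xi)}$, and $a_j(t/\eps^2,\eps\xi)\to e^{-t\bar\sD(\xi)}\Pi_j$ as $\eps\to0$.
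\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ run over a small circle around $0$ and put $\mathsf T=(z+\nu+iv\cdot\xi)^{-1}$. Since $\cK$ is compact, $\mathsf T\cK$ and $\cK\mathsf T$ are norm continuous in $\xi$ on $H$. So for small $\xi$ the resolvent $\cR=(z-\cG(\xi))^{-1}$ exists, and $\cR-\mathsf T=(1-\mathsf T\cK)^{-1}\mathsf T\cK\mathsf T$ is norm continuous. The Riesz projector $P(\xi)=\frac1{2\pi i}\oint(\cR-\mathsf T)\,dz$ thus has rank five.

Iterating $\cR=\mathsf T+\mathsf T\cK\cR$ shows that $\cR$ is bounded on $Z_n$ for $n\geq2$. By the resolvent identity, each $\xi$-derivative of $\cR$ costs only a power of $v$. Hence $P(\xi)e$ is smooth in every $Z_n$ for $e\in\cN$. Also, $P$ is symmetric for the bilinear form $\int fg\mu^{-1}$. It follows that
$$\Psi=\pL P,\qquad\Phi=P(\pL P|_\cN)^{-1},\qquad\Lambda=-i\pL(v\cdot\xi)\Phi$$
are smooth and satisfy (i), and that $P=\Phi\Psi$. Expanding (i) at $\xi=0$ gives $\Phi=\mathrm{Id}+i\cL^{-1}(1-\pL)(v\cdot\xi)+O(|\xi|^2)$, and then (ii).

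The matrix $\Lambda(\rho\omega)/\rho$ is smooth in $(\rho,\omega)\in[0,\xi_0]\times\mathbb S^2$, with eigenvalues $-ijc$ at $\rho=0$. For small $\xi_0$, the three corresponding Riesz projectors $\tilde\Pi_j(\rho,\omega)$ are smooth. By (ii), $(\Lambda+ijc\rho)\tilde\Pi_j=-\rho^2\sD_j(\rho,\omega)$, with $\sD_j$ smooth and $\sD_j(0,\omega)=\Pi_j\sD(\omega)\Pi_j$. Take $a_j=\exp\big(-t\rho^2(\sD_j+1-\tilde\Pi_j)\big)\tilde\Pi_j$. The Hermitian part of $\sD_j+1-\tilde\Pi_j$ is positive definite for small $\rho$, and (iii) follows.
\end{proof}

Fix a smooth radial $\psi$ with $1_{|\xi|\leq1}\leq\psi\leq1_{|\xi|\leq2}$, and put $\chi(\xi)=\psi(4\xi/\xi_0)$. From now on the symbols of the lemma are cut off smoothly outside the support of $\chi$, and $\sigma_0$ may decrease from line to line. By Taylor's formula there is a smooth symbol $\Gamma$, supported in the support of $\chi$, such that
\begin{equation}\label{Gamma}
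(\chi\Psi)(D)F=\dv\Gamma(D)F\quad\text{and}\quad\Gamma(0)F=\pL(v\cL^{-1}F)\qquad\text{if }\pL F=0.
\end{equation}

\subsection{The damped operators}
We damp the fluid modes with one of the two operators
$$\cA_0=\chi(D)\pL,\qquad\cA_1=\chi(2D)P(D).$$
Functions of time are extended by zero to $t<0$. Given $\lambda>0$, we call a norm $X$ on functions of $(t,x)$, $t\leq T$, \emph{admissible} if it obeys Minkowski's integral inequality and
$$\norm{F(\cdot-s,\cdot-y)}_X\leq C_Xe^{2\lambda s}\norm F_X\qquad(s\geq0,\ y\in\R^3).$$

\begin{prop}\label{prop:damped}
There is $\lambda>0$ such that, for $j\in\{0,1\}$ and $X$ admissible, the equation $\partial_tg=(\cG-\cA_j)g+F$, $g(0)=0$, has a unique solution with
\begin{equation}\label{damp1}
\norm g_{\nu m_j,X}\lesssim C_X\norm F_{m_j,X}.
\end{equation}
For $j=0$, a datum $g_{in}$, $Y=L^\infty$ or $\cM$, and $0\leq a\leq2\lambda$, the solution satisfies
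\begin{equation}\label{damp2}
\norm{e^{at}g}_{m_0,L^\infty_tY}+\norm{e^{at}g}_{\nu m_0,L^1_tY}\lesssim\norm{g_{in}}_{m_0,Y}+\norm{e^{at}F}_{m_0,L^1_tY}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: a splitting of $\cK$.} This is a finite rank version of the splitting of \cite{GMM}. By dominated convergence, and because $k>2$,
\begin{equation}\label{povzner}
\lim_{|v|\to\infty}\frac{\int B\mu_*\big(m_0(v')+m_0(v'_*)+m_0(v_*)\big)dv_*d\sigma}{\nu(v)m_0(v)}=\frac{\int b\,\big(\cos^k\frac\theta2+\sin^k\frac\theta2\big)d\sigma}{\int b\,d\sigma}<1.
\end{equation}
With \eqref{grad}, this gives $\vartheta<1$ such that $\int|\mathsf k(v,v_*)|m(v)dv\leq\vartheta\,(\nu m)(v_*)$ for large $|v_*|$ and both weights $m=m_0,m_1$.

The map $v_*\mapsto\mathsf k(\cdot,v_*)\in L^1(m_1)$ is continuous. Using a fine partition of unity on a large ball in $v_*$, we can therefore write $\cK=\cK_1+\cK_2$ as follows. The kernel of $\cK_1$ is a finite sum of tensor products of $C_c^\infty$ functions, and the kernel of $\cK_2$ satisfies the preceding bound for every $v_*$.

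Replacing the norm by $\sup_{s,y}e^{-2\lambda s}\norm{F(\cdot-s,\cdot-y)}_X$, we may assume $C_X=1$. Then $\cR_0F=\int_0^\infty e^{-\nu s}F(t-s,x-sv,v)ds$ satisfies $\norm{\cR_0F(v)}_X\leq(\nu-2\lambda)^{-1}\norm{F(v)}_X$. For small $\lambda$, the series $\cR_2=\cR_0\sum_{n\geq0}(\cK_2\cR_0)^n$ converges. It inverts $\partial_t+v\cdot\nabla_x+\nu-\cK_2$ and satisfies \eqref{damp1}.

\textbf{Step 2: a renewal equation.} Write $\cK_1-\cA_j=\sum_i\mathsf a_i\mathsf b_i$, a finite sum. Here $\mathsf b_i$ maps functions of $(x,v)$ to functions of $x$, the operator $\mathsf a_i$ goes the other way, and in $x$ each acts as the identity or as a convolution with a Schwartz kernel. The equation is equivalent to
$$g=\cR_2F+\sum_i\cR_2\mathsf a_i\mathsf c_i,\qquad\mathsf c=\mathsf b\cR_2F+\mathsf M\mathsf c,\qquad\mathsf M_{il}=\mathsf b_i\cR_2\mathsf a_l.$$
By Step 1, $\mathsf M$ is the convolution with a matrix of measures on $\R_+\times\R^3$ which integrate $e^{2\lambda t}$. These measures are absolutely continuous, because the first free flight in $\cR_2\mathsf a_l$ has displacement $tv$ and its velocity $v$ is integrated against a density.

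We use Wiener's lemma in the commutative Banach algebra $L^1(\R_+\times\R^3,e^{2\lambda t}dtdx)$ with a unit adjoined. It says that $1-\mathsf M$ is invertible there if its Fourier-Laplace transform satisfies $\det(1-\hat{\mathsf M}(z,\xi))\neq0$ for all $\operatorname{Re}z\geq-2\lambda$ and $\xi\in\R^3$. The inverse then acts boundedly on $X$, which proves \eqref{damp1}. Since $\hat{\mathsf M}$ is continuous and vanishes at infinity, it suffices to check the condition for $\operatorname{Re}z\geq0$ and then decrease $\lambda$.

\textbf{Step 3: absence of eigenvalues.} A null vector of $1-\hat{\mathsf M}(z,\xi)$ yields a nonzero $f\in L^1(\nu m_1)$ with $(\cG(\xi)-\cA_j(\xi))f=zf$. Since $\cK f\in H$, we have $\nu f\in H$. We note that an eigenfunction of $\cG(\xi)$ whose eigenvalue has nonnegative real part lies in $\cN$, by the sign of $\cL$. This forces $\xi$ and the eigenvalue to vanish.

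If $j=0$, the real part of the scalar product with $f$ gives $f\in\cN$ and $\chi(\xi)=0$. Then $\xi\neq0$ and $f$ is an eigenfunction of $\cG(\xi)$, a contradiction. If $j=1$ and $\chi(2\xi)=0$, we conclude in the same way. If $j=1$ and $\chi(2\xi)>0$, then $\cG(\xi)Pf=(z+\chi(2\xi))Pf$, so $Pf=0$. Thus $f$ is an eigenfunction of $\cG(\xi)$, whence $\xi=0$ and $f=Pf=0$, again a contradiction.

Finally we prove \eqref{damp2}. For the $L^1_t$ bound, subtract $e^{-\nu t}g_{in}(x-tv,v)$ from $g$ and apply \eqref{damp1}. The $L^\infty_t$ bound then follows by integrating along characteristics.
\end{proof}

\subsection{Proof of Theorem \ref{th:lin}}\label{sub:sharp}
We work on $\T^3$. The semigroup of $\cG(\xi)$ is a contraction on $H$, so Lemma \ref{lem:fluid} describes each Fourier mode up to $o(1)$. The pressure $\pr=\varrho+\theta$ of $S_{\cG_\eps}(t)(\varrho_{in}\mu)$ therefore has coefficients
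$$\hat\pr(n)=e^{-4\pi^2\nu_at|n|^2}\cos(s|n|)\,\hat\varrho_{in}(n)+o(1),\qquad s=2\pi ct/\eps,\quad n\in\Z^3.$$
Let $N=t^{-1/2}$. Take a smooth radial $\varphi$ with $1_{2\leq|\xi|\leq3}\leq\varphi\leq1_{1\leq|\xi|\leq4}$, and put $\alpha(n)=\varphi(n/N)e^{-4\pi^2\nu_at|n|^2}$. It suffices to find a limit point $\mathsf K$ of $\sum_n\alpha(n)\cos(s|n|)e^{2\pi in\cdot x}$, as $s\to\infty$, with $\norm{\mathsf K}_{L^1}\gtrsim N^{3/2}$. Indeed, let $\varrho_{in}$ be the image of $\operatorname{sgn}\mathsf K$ by the multiplier $\varphi(n/N)$. Then $|\varrho_{in}|\lesssim1$, while $\pr(t,0)\to\norm{\mathsf K}_{L^1}$ along a sequence $\eps\to0$.

Write $|n|^2=qj^2$ with $q$ squarefree. The numbers $\sqrt q$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, for any signs $\epsilon_q$ we can make $\cos(s|n|)$ tend to $\epsilon_q^j$ for all $|n|\leq4N$. Then $\mathsf K=\mathsf K_0+\sum_q\epsilon_qE_q$, where $\mathsf K_0$ does not depend on the signs and $E_q$ is the sum of $\alpha(n)e^{2\pi in\cdot x}$ over $|n|^2=qj^2$ with $j$ odd. By Khinchine's inequality, some choice of signs gives, for any $J\geq1$,
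$$\norm{\mathsf K}_{L^1}\gtrsim\int\mathsf S^{1/2}dx,\qquad\mathsf S=\sum_{q\geq(N/J)^2}E_q^2\leq4J\sum_{i\geq1}\Big|\sum_{|n|^2=i}\alpha(n)e^{2\pi in\cdot x}\Big|^2.$$

The Fourier coefficients of the last sum are at most $\mathsf c(l)=\#\{n:|n|=|n+l|\leq4N\}$, which vanishes for $|l|>8N$. Suppose $l\neq0$ is a multiple of the primitive vector $l'$. The points counted lie in a translate of a plane lattice of covolume $|l'|$, so $\mathsf c(l)\lesssim N+N^2/|l'|\lesssim N^2/|l'|$. Each $l'$ has $O(N/|l'|)$ relevant multiples, and $\mathsf c(0)\lesssim N^3$. Hence
$$\sum_l\mathsf c(l)\lesssim N^4,\qquad\sum_l\mathsf c(l)^2\lesssim N^6.$$
The second bound gives $\int\mathsf S^2\lesssim J^2N^6$. The first says that $\sum_{i\leq16N^2}\#\{|n|^2=i\}^2\lesssim N^4$.

Only $O(N^2/J)$ integers $i\leq16N^2$ have a square factor larger than $J^2$. By Cauchy-Schwarz, they account for $O(N^3J^{-1/2})$ points $n$. Every other $n$ with $2N\leq|n|\leq3N$ and $|n|^2$ odd contributes $\alpha(n)^2\gtrsim1$ to $\int\mathsf S$. So $\int\mathsf S\gtrsim N^3$ if $J$ is a large constant. H\"older's inequality $\int\mathsf S\leq(\int\mathsf S^{1/2})^{2/3}(\int\mathsf S^2)^{1/3}$ now gives $\int\mathsf S^{1/2}\gtrsim N^{3/2}$. \qed

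\section{An \textit{a priori} estimate in the critical Morrey space}\label{sec:apriori}

\subsection{Decomposition of the equation}
We seek the solution of \eqref{kin} as $g=g^0+g^1$, where
\begin{align}
\partial_tg^0&=(\cG-\cA_0)g^0+Q(g^0,g^0+2g^1),&&g^0(0)=g_{in},\label{g0}\\
\partial_tg^1&=\cG g^1+F+\Sigma,&&g^1(0)=0,\label{g1}
\end{align}
with $F=Q(g^1,g^1)$ and $\Sigma=\cA_0g^0$. For a source $\mathcal S$, define $V[\mathcal S]$ and $r[\mathcal S]$ as the solutions with zero data of
$$\partial_tV=\Lambda(D)V+(\chi\Psi)(D)\mathcal S,\qquad\partial_tr=(\cG-\cA_1)r+\big(1-(\chi P)(D)\big)\mathcal S.$$
Since $\chi=1$ on the support of $\chi(2\,\cdot)$, the function $\chi(2D)\Psi(D)r$ solves a homogeneous linear equation and vanishes. So $\cA_1r=0$, and $\Phi(D)V[\mathcal S]+r[\mathcal S]$ solves $\partial_tg=\cG g+\mathcal S$.

\begin{prop}\label{prop:local}
Let $\eta_1$ be a small enough constant. Assume \eqref{mean} and $\norm{g_{in}}_\cE\leq\eta_1$. Then \eqref{g0}--\eqref{g1} has a solution with $g^1=\Phi(D)V[F+\Sigma]+r[F+\Sigma]$, up to the first time $T_{\max}\in(0,\infty]$ at which $\norm{V[F+\Sigma](t)}_{L^\infty}=\eta_1$. On $[0,T_{\max})$, for $Y=L^\infty$ or $\cM$,
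\begin{gather}
\norm{g^1}_{\nu m_1,L^\infty}\lesssim\eta_1,\qquad\norm{e^{-\lambda t}g^1}_{\nu m_1,L^\infty}\lesssim\norm{g_{in}}_\cE,\label{loc1}\\
\norm{e^{2\lambda t}g^0}_{m_0,L^\infty_tY}+\norm{e^{2\lambda t}g^0}_{\nu m_0,L^1_tY}\lesssim\norm{g_{in}}_{m_0,Y}.\label{loc0}
\end{gather}
All $x$-derivatives of $g^1$ are continuous in $t$ and have finite norm $\norm\cdot_{\nu m_1,L^\infty}$, and $\Sigma$ has zero mean. The sum $g$ is the only solution of \eqref{kin}, and $\mu+g\geq0$ if $\mu+g_{in}\geq0$.
\end{prop}

\begin{proof}
For pairs of sources on $\R_+$ put
$$\norm{(F^0,F)}_a=\norm{e^{at}F^0}_{m_0,L^1_tL^\infty_x}+\norm{e^{(a-2\lambda)t}F}_{m_1,L^\infty}.$$
Given such a pair, solve \eqref{g0} with $F^0$ in place of the quadratic term. Set $g^1=\Phi(D)\mathcal T(V[F+\Sigma])+r[F+\Sigma]$, where $\mathcal T$ is the radial retraction of $\cN$ on its ball of radius $\eta_1$. Map the pair to $\big(Q(g^0,g^0+2g^1),Q(g^1,g^1)\big)$.

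By Proposition \ref{prop:damped} and \eqref{Q}, this map preserves the set $\norm{(F^0,F)}_{2\lambda}\leq\eta_1$. The kernel of $e^{t\Lambda(D)}\chi(D)$ grows at most polynomially in $L^1$. So the same estimates show that the map is $C\eta_1$-Lipschitz for $\norm\cdot_\lambda$, and also Lipschitz in $g_{in}\in\cE$. Its fixed point solves the system until $T_{\max}$, and comparison with the zero solution gives \eqref{loc1}. Estimate \eqref{loc0} follows from \eqref{damp2} by absorbing the quadratic term.

By the implicit function theorem, $r[F+\Sigma]$ is a smooth function of $(\Phi(D)\mathcal T(V),\Sigma)$ in the norm $\norm\cdot_{\nu m_1,L^\infty}$, and this function commutes with translations. Both arguments have bounded frequencies, so $g^1$ is smooth in $x$. The equation then gives continuity in $t$. The mean of $\pL g^0$ solves $y'=-y$ and so vanishes.

For uniqueness, let $n(t,v)=\norm{g-\tilde g}_{L^\infty_x}$, where $\tilde g$ is another solution. We write the difference of the quadratic terms as $2Q(g,\tilde g-g)+Q(\tilde g-g,\tilde g-g)$. For positivity, let $n=\norm{f_-}_{L^\infty_x}$ with $f=\mu+g$. The gain term satisfies $Q^+(f,f)\geq-2Q^+(\mu+|g|,f_-)$, and the collision frequency of $f$ is at least $(1-C\eta_1)\nu$. In both cases, integration along characteristics with \eqref{Q} and \eqref{povzner} gives
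$$\norm{n(t)}_{L^1(m_0)}+(1-\vartheta-C\eta_1)\int_0^t\norm n_{L^1(\nu m_0)}\leq\int_0^t\zeta\norm n_{L^1(m_0)}$$
for some locally integrable $\zeta$. Hence $n=0$.
\end{proof}

\subsection{Statement of the estimate and notations}
For $0\leq t\leq L^2$ put
$$\ell=\ell(t)=\sqrt{1+t},\qquad R=R(t)=\min(\ell^2,L).$$
These are the diffusion length and the radius of the sound cone. Note that $\ell\leq2R$.

The letter $N$ denotes $0$ or a power of $2$. We set $F_{>N}=(1-\psi(D/N))F$, $F_{>0}=F$, and $\Delta_NF=F_{>N}-F_{>2N}$. The block $\Delta_NF$ has frequencies in $N\leq|\xi|\leq4N$, and it vanishes unless $N\geq1/L$.

\begin{theorem}\label{th:apriori}
There is $\eta_2>0$ with the following property. Let $\eta\leq\eta_2$, $T\leq L^2$ and $T<T_{\max}$. Let $\Sigma=\Sigma^\sharp+\Sigma^\flat$, where both terms are bounded, $\cN$-valued, of zero mean, and have frequencies in $|\xi|\leq1$. Assume that
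\begin{enumerate}
\item[(i)] $\norm{\Sigma^\sharp(t)}_\cM\leq\eta e^{-\lambda t}$;
\item[(ii)] the function $g^\flat=\Phi(D)V[\Sigma^\flat]+r[\Sigma^\flat]$ has frequencies in $|\xi|\leq1/\ell(T)$, and $\|g^\flat\|_{\nu m_1,L^\infty}\leq\eta\,(L\ell(T))^{-1/2}$.
\end{enumerate}
Then $V=V[F+\Sigma^\sharp]$ and $r=r[F+\Sigma^\sharp]$ satisfy, for $t\leq T$ and all $N$,
\begin{gather*}
\norm{V_{>N}(t)}_{\cM_R}\lesssim\eta\jp{N\ell}^{-5},\qquad\norm{V(t)}_{L^\infty}\lesssim\eta R^{1/2}\ell^{-3/2},\\
\norm{a_0(0,D)V(t)}_{L^\infty}+\norm{r(t)}_{\nu m_1,L^\infty}\lesssim\eta/\ell.
\end{gather*}
\end{theorem}

The term $\Sigma^\flat$ is needed only for large data. We take $\eta_2$ so small that the conclusion implies $|V|\leq\eta_1/2$.

The proof is a bootstrap on the source $F$. Let $I_t=[(t-1)/2,t]$. We define $\norm G_X$ as the least $A$ such that, for all $t\in[0,T]$, all $N$ and $x$, and all $\rho\leq L$,
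\begin{align}
\big\|\,\norm{G_{>N}}_{L^2(I_t)}\big\|_{\cM_R}&\leq A\jp{N\ell}^{-5},\tag{X1}\\
\int_{I_t\cap[t-N^{-2},t]}|G_{>N}(s,x)|\,ds&\leq A\jp{N\ell}^{-3},\tag{X2}\\
\norm G_{L^1(I_t\times B(x,\rho))}&\leq A\,\ell\rho^2,\tag{X3}\\
|G_{>N}(t,x)|&\leq A\,\ell^{-1}\jp{N\ell}^{-2}.\tag{X4}
\end{align}
This norm is admissible, uniformly in $L$ and $T$. Indeed, after a shift by $s$, each time interval above is covered by $O(\log(2+s))$ intervals of the same kind. These are attached to times $\tau\leq t$ with $\ell(\tau)^2\gtrsim\ell(t)^2/(1+s)$.

Put $\delta=\eta+\norm F_{m_1,X}$. By \eqref{Gamma},
\begin{equation}\label{V}
\partial_tV=\Lambda(D)V+\dv G+S,\qquad G=\Gamma(D)F,\quad S=(\chi\Psi)(D)\Sigma^\sharp.
\end{equation}
Hypothesis (i) and Bernstein's inequality give $\norm{\Sigma^\sharp}_X\lesssim\eta$. With Proposition \ref{prop:damped}, we get
\begin{equation}\label{sources}
\norm G_X+\norm r_{\nu m_1,X}+\sup_te^{\lambda t}\norm{S(t)}_\cM\lesssim\delta.
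\end{equation}
Our goal is to prove that $\norm F_{m_1,X}\lesssim\delta^2$ when $\delta$ is small.

From now on $t\leq T$ is fixed. Define $t_i$ by $1+t_i=2^{-i}\ell^2$, so that $I_{t_i}=[t_{i+1},t_i]$, and let $I'=[t_2,t]$. For $s\in I'$ with $s\geq0$ we have $\ell(s)\approx\ell$ and $R(s)\approx R$.

\subsection{Localisation and free waves}
In this subsection $F$ is any periodic function. We define its local energy, and a translation-invariant norm, by
$$\sE[F](y)=R^{-1/2}\norm{\jp{(\cdot-y)/R}^{-2}F}_{L^2(\R^3)},\qquad\nt\beta=\norm\beta_{L^\infty}+R^{-1}\norm\beta_{\cM_R}.$$
By Fubini's theorem,
\begin{equation}\label{env}
\norm F_{\cM_R}\lesssim\nt{R^{-1/2}\norm F_{L^2(B(\cdot,R))}}\lesssim\nt{\sE[F]}\lesssim\norm F_{\cM_R}.
\end{equation}
Let $\kappa_N(x)=N^3\jp{Nx}^{-10}$. For $N\gtrsim1/L$, Cauchy-Schwarz on balls of radius $1/N$ gives
\begin{equation}\label{bern}
\kappa_N*|F|\lesssim N\jp{NR}^{1/2}\norm F_{\cM_R},\qquad\kappa_N*|F|\lesssim N\norm F_\cM.
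\end{equation}

We say that an operator $\mathsf T$ on vector-valued functions has \emph{range} $d$ if
$$\norm{1_{C'}\mathsf T1_C}_{L^2\to L^2}\leq C_n\jp{\operatorname{dist}(C,C')/d}^{-n}$$
for all $n$ and all cubes $C,C'$ of side $d$. This property is stable under composition. It holds for convolution with an $L^1$-normalised Schwartz kernel of width at most $d$. It also holds for a multiplier $\mathfrak m(D)$ acting between Hilbert spaces when $\norm{\partial^\alpha\mathfrak m}\leq C_\alpha d^{|\alpha|}$. To see this, centre $C$ at $0$ and apply Plancherel's theorem to $x^\alpha\mathfrak m(D)(1_CF)$.

\begin{lemma}\label{lem:loc}
(i) If $\mathsf T$ has range $d$, with $d\lesssim d'\leq R$, and if $\rho\leq2R$, then
$$\norm{\mathsf TF}_{L^2(B(y,\rho))}\lesssim\norm F_{L^2(B(y,\rho+d'))}+(d/d')^4R^{1/2}\sE[F](y).$$
(ii) A compactly supported multiplier between Hilbert spaces which satisfies $\norm{\partial^\alpha\mathfrak m}\leq C_\alpha(\ell^2+|\xi|^{-1})^{|\alpha|}$ is bounded on $\cM_R$.
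\end{lemma}

\begin{proof}
For (i), split $F$ into its parts inside and outside $B(y,\rho+d')$, and apply Schur's test to each on a grid of cubes.

For (ii), the case $R=L$ is Plancherel's theorem, so let $R=\ell^2\leq\rho\leq L$. The symbol $(1-\psi(\rho\xi))\mathfrak m$ has range $\rho$, so it preserves the bound $\sup_x\norm F_{L^2(B(x,\rho))}$ up to a constant. The remaining dyadic pieces have $N\lesssim1/\rho$ and kernels $O(\kappa_N)$. By \eqref{bern}, they and the zero frequency sum to a function bounded by $C\rho^{-1}\norm F_{\cM_R}$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $N\geq1/R$ and $w(s)=e^{\pm ics|D|}\Delta_NF$. For $4\leq p<\infty$, $\frac1p+\frac1q=\frac12$ and $\rho\leq R$, with constants independent of $p$,
\begin{align*}
\norm w_{L^q(0,t;L^p(B(y,2R)))}&\lesssim\sqrt p\,R^{1/p}(N\ell)^{2/q}\,\sE[F](y),\\
\norm{w(\cdot,y)}_{L^2(0,t)}&\lesssim N\ell\,\sE[F](y),\\
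\norm w_{L^2((0,t)\times B(y,\rho))}&\lesssim\rho^{1/2}\ell\,\sE[F](y).
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that $F\in L^2(\R^3)$. Then the three norms, taken over all times, are bounded by $C\norm F_{L^2}$ times $\sqrt p\,N^{2/q}$, $N$ and $\rho^{1/2}$ respectively.

The first bound is the Strichartz estimate. At $N=1$, the $TT^*$ argument and the dispersive estimate reduce it to the boundedness of convolution with $|s|^{-(1-2/p)}$ from $L^{q'}(\R)$ to $L^q(\R)$. This operator has norm $O(p)$ by the sharp Hardy-Littlewood-Sobolev inequality \cite{Li}. The other two bounds follow from Plancherel's theorem in $s$. One combines it with Cauchy-Schwarz on spheres for the second. For the third one uses $\|\widehat{f\,d\sigma}\|_{L^2(B(y,\rho))}\lesssim\rho^{1/2}\norm f_{L^2(d\sigma)}$, valid on spheres of any radius \cite{AH}.

Now let $F$ be periodic and $0\leq s\leq R$. We apply these bounds to $1_{B(y,10R)}F$, whose norm is $\lesssim R^{1/2}\sE[F](y)$. By nonstationary phase, the kernel of the propagator is $O(N^3(N|x|)^{-10})$ for $|x|\geq8R$. So the rest of $F$ contributes $O(\sE[F](y)/R)$ pointwise on $B(y,2R)$. Since $NR\geq1$, we obtain the three estimates on $[0,R]$ with $R^{1/2}$ in place of $\ell$.

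This settles the case $R=\ell^2$. If $R=L$, then $\sE[F]$ is comparable to $L^{-1/2}$ times the $L^2$ norm over a period, which the propagator conserves. We then sum over $O(\ell^2/R)$ time intervals of length $R$.
\end{proof}

\subsection{Study of the fluid part}

\begin{prop}\label{prop:V}
For $s\in I'$, $\rho\leq L$ and all $N$ and $x$,
\begin{gather}
\norm{V_{>N}(s)}_{\cM_R}\lesssim\delta\jp{N\ell}^{-5},\qquad\norm{V_{>N}(s)}_{L^\infty}\lesssim\delta R^{1/2}\ell^{-3/2}\jp{N\ell}^{-3},\label{Va}\\
\norm V_{L^2(I'\times B(x,\rho))}\lesssim\delta\ell^{1/2}\rho,\qquad\norm{a_0(0,D)V(s)}_{L^\infty}\lesssim\delta/\ell.\label{Vb}
\end{gather}
Moreover $V=w+z$ on $I'$, with
\begin{equation}\label{Vc}
\norm{w_{>N}(\cdot,x)}_{L^2(I')}\lesssim\delta\jp{N\ell}^{-3},\qquad\norm{z_{>N}}_{L^\infty}\lesssim\delta\ell^{-1}\jp{N\ell}^{-2}.
\end{equation}
Finally, there are functions $w^*(s,x)$ and $\beta(y)$ such that $\norm{\Phi(D)w_{>N}}_{Z_{10}}\lesssim w^*$ for all $N$ and, for all $p,q$ as in Lemma \ref{lem:wave},
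\begin{equation}\label{Vd}
\norm{w^*}_{L^q(I';L^p(B(y,2R)))}\leq\sqrt p\,R^{1/p}\beta(y),\qquad\nt\beta\lesssim\delta.
\end{equation}
\end{prop}

\begin{proof}
Only $N\leq1$ matters, and $V$ has zero mean.

\textbf{Step 1: energy.} Apply Duhamel's formula to \eqref{V}. The contribution of $G1_{I_{t_i}}$ to $V(t)$ is given by a multiplier with values in the operators from $L^2(I_{t_i})$ to $\cN$. For $i=0$ it satisfies the hypothesis of Lemma \ref{lem:loc}(ii), because $\int_0^\infty|\xi|^2e^{-2\sigma_0s|\xi|^2}ds\lesssim1$. For $i\geq1$ the elapsed time is at least $\ell^2/2$, and the symbol bounds gain a factor $2^{-i/2}\jp{\ell\xi}^{-5}$.

So by (X1), the source $G$ contributes $O(\delta\jp{N\ell}^{-5})$ to $\norm{V_{>N}(t)}_{\cM_R}$. The source $S$ contributes at most $C\delta\int_0^te^{-\sigma_0(t-s)N^2-\lambda s}ds\lesssim\delta\jp{N\ell}^{-5}$. The same holds at every $s\in I'$, which proves the first half of \eqref{Va}. The second half follows by applying \eqref{bern} to each dyadic block.

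\textbf{Step 2: the waves.} For $N\geq1/R$, let $w_N$ be the part of $\Delta_NV$ produced by $a_{\pm1}$ in Lemma \ref{lem:fluid}(iii). Put $w=\sum w_N$ and $w^*=\sum\kappa_N*|w_N|$. The pointwise bound on $\Phi(D)w_{>N}$ is clear from the frequency localisation of the $w_N$. At frequency $N$, the operator $a_j(s,D)$ has a kernel $O(e^{-\sigma_0sN^2}\kappa_N)$. Hence, with $G^N=(NG_{>N/2},S)$,
$$|w_N(s)|\lesssim\sum_\pm\int_0^s\omega_N(s')\,\kappa_N*\big|e^{\pm ic(s-s')|D|}\Delta_NG^N(s')\big|\,ds'\qquad(s\in I').$$
Here $\omega_N=1$ on $[t_3,t]$, and $\omega_N=e^{-\sigma_0N^2\ell^2/8}$ before $t_3$.

Set $\beta_N=\kappa_N*\int_0^t\omega_N\,\sE[G^N(s')]\,ds'$. We use Cauchy-Schwarz on each $I_{t_i}$, then \eqref{env} and \eqref{sources}. This gives $\nt{\beta_N}\lesssim\delta\jp{N\ell}^{-4}$. By Minkowski's inequality, $w_N$ and $\kappa_N*|w_N|$ satisfy the three bounds of Lemma \ref{lem:wave} with $\beta_N$ in place of $\sE[F]$.

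Since $\frac12\leq\frac2q\leq1$, the first bound gives \eqref{Vd} with $\beta=C\sum_N\big((N\ell)^{1/2}+N\ell\big)\beta_N$. The second gives the first half of \eqref{Vc}. For $\rho\leq R$, the second and third give
$$\norm w_{L^2(I'\times B(x,\rho))}\lesssim\delta\sum_N\min\big(\rho^{3/2}N\ell,\rho^{1/2}\ell\big)\jp{N\ell}^{-4}\lesssim\delta\rho\,\ell^{1/2}\sum_N(N\ell)^{1/2}\jp{N\ell}^{-4},$$
and the last sum is bounded.

\textbf{Step 3: the diffusive modes.} Let $z_N=\Delta_NV-w_N$ for $N\geq1/R$, and $z_N=\Delta_NV$ for $N<1/R$. The latter blocks occur only if $R=\ell^2$. Then $tN\leq1$, and the factors $e^{\pm ics|\xi|}$ can be absorbed in $a_{\pm1}$. So in all cases
$$|z_N(s)|\lesssim\int_0^se^{-\sigma_0(s-s')N^2}\kappa_N*\big(N|G_{>N/2}|+|S|\big)(s')\,ds'.$$
Summing (X3) over dyadic time intervals gives $\norm{G_{>N/2}}_{L^1((0,\tau)\times B(x,\rho))}\lesssim\delta\ell(\tau)\rho^2$. It follows that, for $0\leq\tau\leq t$,
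$$\int_{\tau-N^{-2}}^\tau\kappa_N*|G_{>N/2}|\,ds'\lesssim\delta\jp{N\ell(\tau)}^{-3}.$$
Indeed, this is the preceding bound with $\rho=1/N$ if $N\ell(\tau)<2$, and it follows from (X2) otherwise.

We sum over consecutive intervals of length $N^{-2}$. For $S$ we use \eqref{bern} and $\norm S_{L^1(B(x,\rho))}\lesssim\rho^2\norm S_\cM$. This yields
$$\norm{z_N(s)}_{L^\infty}\lesssim\delta N\jp{N\ell}^{-3},\qquad\norm{z_N(s)}_{L^1(B(x,\rho))}\lesssim\delta\jp{N\ell}\rho^2.$$
The first bound gives the second half of \eqref{Vc}. It applies equally to the blocks of $a_0(0,D)V$, which gives the second half of \eqref{Vb}.

The two bounds together give $\norm{z(s)}_{L^2(B(x,\rho))}\lesssim\delta\rho\sum_NN^{1/2}\jp{N\ell}^{-1}\lesssim\delta\rho\,\ell^{-1/2}$. With Step 2, this proves the first half of \eqref{Vb} for $\rho\leq R$. For $\rho\geq R$ it follows from \eqref{Va}.
\end{proof}

\subsection{The endpoint product estimate}
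Let $U=\Phi(D)V$, and let $|U|$ denote its norm in $Z_{10}$ at a given $(s,x)$. The dangerous part of $F$ is controlled by
$$f_N=|U_{>N}|\,(w^*+\delta/\ell).$$
Since $|U_{>N}|\lesssim w^*+\delta/\ell$, we have $f_N\lesssim(w^*)^2+\delta\ell^{-1}|U_{>N}|$. Using \eqref{Vd} with $p=4$, together with \eqref{env} and \eqref{Va}, we get
\begin{equation}\label{rough}
\big\|\norm{f_N}_{L^2(I')}\big\|_{\cM_R}\lesssim\delta^2.
\end{equation}

We now relate $f_N$ to $F$. Recall that $g^1=U+r+g^\flat$, and put
$$\Theta(v)=\jp v^{-10}\mu^{1/2}+\delta^{-1}\norm{r(v)}_X+\delta^{-1}(L\ell(T))^{1/2}\|g^\flat(v)\|_{L^\infty},\qquad\Theta'=Q^{abs}(\Theta,\Theta).$$
These functions do not depend on $t$, and $\norm\Theta_{L^1(\nu m_1)}+\norm{\Theta'}_{L^1(m_1)}\lesssim1$. By Proposition \ref{prop:V}, the definition of $X$ and hypothesis (ii), we have $|g^1_{>N}|\lesssim\Theta\,(w^*+\delta/\ell)$ on $I'$. For each $v$ we also have
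\begin{equation}\label{g1bounds}
\begin{gathered}
|g^1_{>N}|\lesssim\delta\Theta\,\ell^{-1/2}\jp{N\ell}^{-2}\ \text{ on }I',\qquad\norm{g^1}_{L^2(I_t\times B(x,\rho))}\lesssim\delta\Theta\,\ell^{1/2}\rho,\\
\norm{g^1_{>N}(\cdot,x)}_{L^2(I_t\cap[t-N^{-2},t])}\lesssim\delta\Theta\,\jp{N\ell}^{-3}.
\end{gathered}
\end{equation}

A product of two functions with frequencies in $|\xi|\leq2N$ has frequencies in $|\xi|\leq4N$. Hence
\begin{equation}\label{para}
F_{>4N}=(H_N)_{>4N},\qquad H_N=Q(g^1_{>N},\,2g^1-g^1_{>N}).
\end{equation}
If $N\geq1/\ell$, then $g^\flat_{>N}=0$. With $H'_N=\delta\ell^{-1/2}Q^{abs}(|r_{>N}|,\Theta)$, we then obtain
\begin{equation}\label{HN}
|H_N|\lesssim\Theta'f_N+H'_N,\qquad\big\|\norm{H'_N(v)}_{L^2(I')}\big\|_{\cM_R}\lesssim\delta^2\Theta'(v)\,\ell^{-1/2}\jp{N\ell}^{-5}.
\end{equation}
The spare factor $\ell^{-1/2}$ will absorb the loss in the next proof.

\begin{prop}\label{prop:key}
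If $\delta$ is small enough, then $\big\|\norm{f_N}_{L^2(I_t)}\big\|_{\cM_R}\lesssim\delta^2\jp{N\ell}^{-5}$.
\end{prop}

\begin{proof}
By \eqref{rough} we may assume $4/\ell\leq N\leq1$. Write $N=N_J$, where $N_j=4^jN_0$ and $1\leq N_0\ell<4$. Note that $\ell\geq4^J$. Fix $y$, and for $0\leq j\leq J$ set
$$s_j=t_1-2^{-j-2}\ell^2,\qquad B_j=B\big(y,(1+2^{-j})R\big),\qquad e_j(s)=R^{-1}\norm{U_{>N_j}(s)}^2_{L^2(B_j)}.$$
Thus $s_0=t_2$ and $I_t\subset[s_j,t]$.

\textbf{Step 1: from one frequency to the next.} We claim that for $j<J$ and $s\in[s_{j+1},t]$,
\begin{equation}\label{step}
e_{j+1}(s)\lesssim R^{-1}\int_{s_j}^s\norm{f_{N_j}}^2_{L^2(B_j)}ds'+\epsilon_j(y)^2,
\end{equation}
where
$$\epsilon_j=\sE\big[\|H'_{N_j}\|_{L^2(I';L^1(m_1))}\big]+8^{-4j}\,\sE\big[\|f_{N_j}\|_{L^2(I')}\big]+e^{-\sigma_08^{j-1}}\sE[V(s_j)]+\int_{I'}\sE[S].$$

To see this, apply Duhamel's formula from time $s_j$ and use \eqref{para}. The main term is the image of $H_{N_j}$ by
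$$H\mapsto\Phi(D)\int_{s_j}^se^{(s-s')\Lambda(D)}\dv\Gamma(D)H_{>N_{j+1}}(s')\,ds'.$$
This operator maps $L^2(s_j,s;L^1(m_1))$-valued functions to $Z_{10}$-valued ones. It has range $N_j^{-2}$. Indeed, $\Phi(D)$ and $\Gamma(D)$ have Schwartz kernels, and for $N_j\leq|\xi|\leq1$ the $\alpha$-th derivative of $\xi e^{\tau\Lambda(\xi)}$ is $O(N_j^{-2|\alpha|})$ in $L^2(d\tau)$. Similarly, $e^{\tau\Lambda(D)}$ restricted to these frequencies is $e^{-\sigma_0\tau N_j^2}$ times an operator of range $N_j^{-2}$, and $(s-s_j)N_j^2\geq8^{j-1}$.

If $R=\ell^2$, we apply Lemma \ref{lem:loc}(i) with $d'=2^{-j-1}R$, so that $d/d'\lesssim8^{-j}$. With \eqref{HN} this gives \eqref{step}. If $R=L$, the norms on all the balls $B_j$ are comparable to the norm over a period, and Plancherel's theorem suffices.

By \eqref{env}, \eqref{HN}, \eqref{rough}, \eqref{Va}, \eqref{sources} and $\ell\geq4^j$, we have $\nt{\epsilon_j}\lesssim\delta\,2^{-11j}$. Put $K=2^{21}$ and $\bar\beta=\beta+\sum_{j<J}K^{j/2}\epsilon_j$. Then $\nt{\bar\beta}\lesssim\delta$ and $\epsilon_j^2\leq K^{-j}\bar\beta^2$.

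\textbf{Step 2: truncation of the wave.} Take $p=J+4$, and set
$$\omega(s)=\frac{\norm{w^*(s)}_{L^p(B_0)}}{\sqrt p\,R^{1/p}\beta(y)},\qquad a(s)=2K\sqrt p\,\beta(y)\,\omega(s)^{q/2}+\frac\delta\ell.$$
By \eqref{Vd}, $\int_{I'}\omega^q\leq1$. Hence $\int_{I'}a^2\lesssim J\delta^2$. Since $p+(4-p)q/2=q$, we also have
$$\frac1R\int_{I'}\!\int_{B_0}(w^*)^41_{w^*>a}\leq\frac1R\int_{I'}a^{4-p}\norm{w^*}^p_{L^p(B_0)}\leq(2K)^{-J}p^2\beta^4\lesssim K^{-J}\delta^2\bar\beta^2.$$
Now $f_{N_j}\lesssim a|U_{>N_j}|+(w^*)^21_{w^*>a}$. Therefore, for $j\leq J$,
\begin{equation}\label{trunc}
R^{-1}\int_{s_j}^s\norm{f_{N_j}}^2_{L^2(B_j)}\lesssim\int_{s_j}^sa^2e_j+K^{-J}\delta^2\bar\beta^2.
\end{equation}

\textbf{Step 3: iteration.} By \eqref{step} and the definition of $\epsilon_0$, we have $e_1\leq C_0\bar\beta^2$ on $[s_1,t]$. By \eqref{step} and \eqref{trunc},
$$e_{j+1}(s)\leq C_0\int_{s_j}^sa^2e_j+C_0K^{-j}\bar\beta^2\qquad(1\leq j<J,\ s_{j+1}\leq s\leq t).$$
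Induction on $j$ gives
$$e_j(s)\leq C_0K^{1-j}\bar\beta^2\exp\Big(C_0K\int_{s_0}^sa^2\Big)\qquad(s_j\leq s\leq t).$$
Inserting the case $j=J$ in \eqref{trunc}, we obtain
$$R^{-1}\norm{f_N}^2_{L^2(I_t\times B(y,R))}\lesssim\delta^2\,Je^{CJ\delta^2}\,2^{-21J}\,\bar\beta(y)^2.$$
If $C\delta^2\leq\frac12\log2$, this is $\lesssim\delta^24^{-10J}\bar\beta(y)^2$. We conclude with \eqref{env}.
\end{proof}

\subsection{Proof of Theorem \ref{th:apriori}}
Let $\delta$ be small. By \eqref{para}, \eqref{g1bounds} and Cauchy-Schwarz, $F(\cdot,\cdot,v)$ satisfies (X2), (X3) and (X4) with $A\lesssim\delta^2\Theta'(v)$. By \eqref{HN} and Proposition \ref{prop:key}, it also satisfies (X1) for $N\geq4/\ell$.

For smaller $N$ it suffices to treat $N=0$. Write $F=Q(U+r,g^1+g^\flat)+Q(g^\flat,g^\flat)$. The first term is bounded as in \eqref{HN}, and \eqref{rough} applies to it. The second is pointwise $O(\delta^2\Theta'/(L\ell(T)))$, which gives (X1) because $|I_t|\leq\ell^2$ and $\norm1_{\cM_R}\lesssim L$.

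We have proved that $\norm F_{m_1,X}\leq C(\eta+\norm F_{m_1,X})^2$ whenever the bracket is small. This also holds with any $T'\leq T$ in place of $T$. By Proposition \ref{prop:local} and dominated convergence, $\norm F_{m_1,X}$ is finite, continuous in $T'$, and zero at $T'=0$. Hence $\delta\leq2\eta$ if $\eta_2$ is small. The conclusion follows from Proposition \ref{prop:V} and \eqref{sources}. \qed

\section{Long times and the limit: proofs of Theorems \ref{th:small} and \ref{th:large}}\label{sec:proofs}

\subsection{Estimates after the smoothing}
We return to the variables of \eqref{LBE}. Let $h^0$, $h^1$, $W$ and $r_\eps$ correspond to $g^0$, $g^1$, $V[F+\Sigma]$ and $r[F+\Sigma]$. Put $T_\eps=\eps^2T_{\max}$ and $M=\norm{h(0)}_{m_0,\cM}$. Then $h=h^0+h^1$ and $h^1=\Phi(\eps D)W+r_\eps$. The function $W$ has zero mean and solves
\begin{equation}\label{W}
\partial_tW=\eps^{-2}\Lambda(\eps D)W+\dv\Gamma(\eps D)Q(h^1,h^1)+S_\eps,\qquad S_\eps=\eps^{-2}(\chi^2\Psi)(\eps D)\pL h^0.
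\end{equation}
By \eqref{loc0},
\begin{equation}\label{h0}
\norm{h^0(t)}_{m_0,L^2}\lesssim Me^{-2\lambda t/\eps^2},\qquad\norm{h^0(t)}_\cE\lesssim e^{-2\lambda t/\eps^2}\norm{h(0)}_\cE.
\end{equation}

For $s=0$ or $2$ put
$$\norm W_{Y^s_t}=\sup_{t'\leq t}e^{-\lambda(t-t')/\eps^2}\norm{W(t')}_{H^s},\qquad\mathsf n_s(t)=\norm W_{Y^s_t}+M\eps^{-s}e^{-\lambda t/\eps^2}.$$
In kinetic units the norm $Y^s_t$ is admissible, so Proposition \ref{prop:damped} gives
$$\norm{r_\eps}_{\nu m_1,Y^s_t}\lesssim\eps\norm{Q(h^1,h^1)}_{m_1,Y^s_t}+M\eps^{-s}e^{-\lambda t/\eps^2}.$$
By the tame product estimate in $H^s\cap L^\infty$ and \eqref{loc1}, the first term on the right is $\lesssim\eta_1\norm{h^1}_{\nu m_1,Y^s_t}$. It can be absorbed, since $\eta_1$ is small. Using also that $H^2$ is an algebra, we get
\begin{equation}\label{slave}
\norm{h^1}_{\nu m_1,Y^s_t}\lesssim\mathsf n_s(t),\qquad\norm{r_\eps(t)}_{\nu m_1,H^2}\lesssim\eps\,\mathsf n_2(t)^2+M\eps^{-2}e^{-\lambda t/\eps^2}.
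\end{equation}
We may assume $\sigma_0\leq\lambda$. For $2\leq s\leq\frac52$ and $\tau\leq t<T_\eps$, Duhamel's formula then yields
\begin{equation}\label{duh}
\norm{W(t)}_{H^s}\lesssim e^{-\sigma_0(t-\tau)}\Big(\norm{W(\tau)}_{H^s}+M\eps^{-s}e^{-\lambda\tau/\eps^2}\Big)+\int_\tau^t\frac{e^{-\sigma_0(t-t')}}{(t-t')^{(s-1)/2}}\,\mathsf n_2(t')^2\,dt'.
\end{equation}

\begin{lemma}\label{lem:restart}
There is $\eta_3>0$ such that if $\tau<T_\eps$ and $\mathsf n_2(\tau)\leq\eta_3$, then $T_\eps=\infty$ and $\mathsf n_2(t)\lesssim\mathsf n_2(\tau)e^{-\sigma_0(t-\tau)/2}$ for $t\geq\tau$.
\end{lemma}

\begin{proof}
By \eqref{duh}, the continuous function $y(t)=\sup_{\tau\leq t'\leq t}e^{\sigma_0(t'-\tau)/2}\mathsf n_2(t')$ satisfies $y\lesssim\mathsf n_2(\tau)+y^2$. So $y\lesssim\mathsf n_2(\tau)$, and $\eps\norm W_{L^\infty}$ never reaches $\eta_1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:small}}
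By \eqref{loc0}, Theorem \ref{th:apriori} applies with $\Sigma^\flat=0$ and $\eta=C[h_{in}]_\eps$. It gives $T_\eps>1$. For $t\leq1$ and $0\leq s\leq3$, its estimates become
$$\norm{W(t)}_{H^s}\lesssim\eta\,(t+\eps^2)^{-s/2},\qquad\norm{h^1(t)}_\cE\lesssim\eta\min(\eps^{-1},t^{-3/4}).$$
With \eqref{h0} and \eqref{slave} for $s=0$, this proves \eqref{decay} for $t\leq1$. It also gives $\mathsf n_2(1)\lesssim\eta$. Lemma \ref{lem:restart}, \eqref{h0} and \eqref{slave} then give \eqref{decay} for $t\geq1$, with $\lambda_0=\sigma_0/4$. Uniqueness and positivity were proved in Proposition \ref{prop:local}. \qed

\subsection{Proof of Theorem \ref{th:large}}
\textbf{Step 1: short times.} Let $\eta\leq\eta_2$. Choose a Fej\'er mean $h^\flat_{in}$ of $h_{in}$ such that $\|h_{in}-h_{in}^\flat\|_{m_0,L^3}$ is a small multiple of $\eta$. In kinetic units, let $g^{0\flat}$ solve $\partial_tg=(\cG-\cA_0)g$ with the corresponding datum, and put $\Sigma^\flat=\cA_0g^{0\flat}$. By \eqref{loc1} and \eqref{loc0},
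$$\norm{e^{\lambda t}Q(g^0,g^0+2g^1)}_{m_0,L^1_t\cM}\lesssim M\eps\norm{h^\eps_{in}}_\cE\to0.$$
Applying \eqref{damp2} to $g^0-g^{0\flat}$ gives hypothesis (i) of Theorem \ref{th:apriori} for small $\eps$.

The function $g^\flat$ has a fixed number of Fourier modes. Their frequencies and amplitudes are at most $C_\eta\eps$. So (ii) holds with $T=\tau_\eta L^2$, for some $\tau_\eta>0$ independent of small $\eps$. Therefore $T_\eps>\tau_\eta$, and for $t\leq\tau_\eta$ and $0\leq s\leq3$,
\begin{equation}\label{short}
\norm{W(t)}_{H^s}\leq C\eta(t+\eps^2)^{-s/2}+C_\eta,\qquad\norm{a_0(0,\eps D)W(t)}_{L^\infty}\leq C\eta t^{-1/2}+C_\eta.
\end{equation}

\textbf{Step 2: compactness.} Let $T<T^*$ be finite, and fix $0<\tau_*<\min(T,\tau_{\eta_2})$. Let $\bar K$ be a large constant, chosen in Step 4. Let $T'_\eps$ be the first time after $\tau_*$ at which $\norm W_{H^2}=\bar K$, or $T$ if there is no such time before $T$. For small $\eps$ we have $T'_\eps<T_\eps$.

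By \eqref{short} and \eqref{slave}, $\norm{h^1}_{\nu m_1,L^2}$ is bounded on $[0,T'_\eps]$. For every $\tau>0$, these estimates and \eqref{duh} show that $W$ is bounded in $H^{5/2}$ on $[\tau,T'_\eps]$. With \eqref{h0} we also get, uniformly on $[\tau,T'_\eps]$,
\begin{equation}\label{close}
\norm{h^1-W}_{\nu m_1,H^2}+\norm{h^0}_\cE\to0.
\end{equation}

Put $\widetilde W=e^{t\sA/\eps}W$. By \eqref{W} and Lemma \ref{lem:fluid}(ii), each Fourier coefficient of $\widetilde W-\int_0^te^{s\sA/\eps}S_\eps\,ds$ is Lipschitz in $t$, uniformly in $\eps$, and vanishes at $t=0$. For $t\geq\tau$ the integral tends to $\pL h_{in}$, mode by mode, for the following reason. In kinetic units, \eqref{g0} reads $\partial_t(e^{itv\cdot\xi}\hat g^0)=e^{itv\cdot\xi}\hat H$, where $\pL H=-\Sigma$ and $\norm{e^{2\lambda t}H}_{m_0,L^1_t\cM}\lesssim M$. We integrate in $t$ and apply $\pL$. Since $\xi=O(\eps)$ and $|e^{itv\cdot\xi}-1|\lesssim|tv\cdot\xi|^{\min(1,k-2)}$, this gives $\int\hat\Sigma\,dt=\pL\hat g_{in}+o(\eps)$. The claim follows, because $S_\eps$ is concentrated on times of order $\eps^2$.

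Extend $\widetilde W$ by a constant after $T'_\eps$. By Ascoli's theorem, along a subsequence, $T'_\eps\to T'$ and $\widetilde W\to\overline W$ in $C([\tau,T];H^2)$ for every $\tau>0$. The limit is bounded in $L^2$ and tends weakly to $\pL h_{in}$ as $t\to0$. By \eqref{close} and the Riemann-Lebesgue lemma, it solves on $(0,T']$
\begin{equation}\label{avg}
\partial_t\overline W+\bar\sD(D)\overline W=\bar\sQ(\overline W,\overline W),
\end{equation}
where $\sQ=\dv\Gamma(0)Q$ and
$$\bar\sQ(W_1,W_2)=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{s\sA}\,\sQ(e^{-s\sA}W_1,e^{-s\sA}W_2)\,ds.$$

\textbf{Step 3: the averaged system.} The following computation parallels the isentropic case \cite{LM,Ma,Da}. Let $W=\varphi\mu\in\cN$. Expanding $Q(\mu e^{s\varphi},\mu e^{s\varphi})=0$ gives $Q(W,W)=-\frac12\cL(\varphi^2\mu)$. By \eqref{Gamma} and a Gaussian integration,
$$\sQ(W,W)=\big(0,\ -\dv(u\otimes u)+\tfrac13\nabla|u|^2,\ -\tfrac53\dv(u\theta)\big).$$
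Let $\sW\perp\ker\sA$, and write $e^{-s\sA}\sW=(\varrho,u,\theta)$ and $\pr=\varrho+\theta$. Then $u$ is a gradient, $\theta=\frac25\pr$, $\partial_su=-\nabla\pr$ and $\partial_s\pr=-\frac53\dv u$. Hence
$$\dv(u\otimes u)=\nabla\big(\tfrac12|u|^2-\tfrac3{10}\pr^2\big)-\tfrac35\partial_s(\pr u),\qquad\dv(\pr u)=-\partial_s\big(\tfrac12|u|^2+\tfrac3{10}\pr^2\big).$$
Derivatives in $s$ have zero average, so $\bar\sQ(\sW,\sW)\perp\ker\sA$.

The scalar product of $\sQ(e^{-s\sA}\sW,e^{-s\sA}\sW)$ with $e^{-s\sA}\sW$ is $-\int(\frac56|u|^2+\frac15\pr^2)\dv u$. This is also a derivative in $s$, because
$$\partial_s\int\pr^3=-5\int\pr^2\dv u,\qquad\partial_s\int\pr|u|^2=\int\big(\pr^2-\tfrac53|u|^2\big)\dv u.$$
Hence $\langle\bar\sQ(\sW,\sW),\sW\rangle_{L^2}=0$.

Write $\overline W=\bar h+\sW$ with $\bar h\in\ker\sA$ and $\sW\perp\ker\sA$. Terms with exactly one oscillating factor average to zero. So \eqref{avg} says that $\bar h$ solves \eqref{NS} and that
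\begin{equation}\label{acoustic}
\partial_t\sW-\nu_a\Delta\sW=2\bar\sQ(\bar h,\sW)+\bar\sQ(\sW,\sW),\qquad\sW(0)=\pL h_{in}-\bar h(0).
\end{equation}

For $s=0$ or $2$ we have $\|\bar\sQ(\bar h,\sW)\|_{H^{s-1}}\lesssim\|\bar h\|_{W^{s,\infty}}\norm\sW_{H^s}$. Three acoustic modes resonate only if $\pm|n_1|\pm|n_2|=|n_1+n_2|$, which forces $n_1$ and $n_2$ to be collinear. On a line through the origin, the $\ell^1$ norm of the Fourier coefficients is bounded by the $H^1$ norm. Young's inequality on each line therefore gives, for acoustic arguments,
$$\|\bar\sQ(\sW_1,\sW_2)\|_{H^{-1}}\lesssim\norm{\sW_1}_{H^1}\norm{\sW_2}_{L^2},\qquad\|\bar\sQ(\sW,\sW)\|_{H^1}\lesssim\norm\sW_{H^1}\norm\sW_{H^2}.$$

\textbf{Step 4: conclusion.} Since $\eta$ is arbitrary in \eqref{short}, we have $\sqrt t\,(\|\bar h\|_{L^\infty}+\norm\sW_{H^1})\to0$ as $t\to0$. Consider two solutions of \eqref{NS}, or of \eqref{acoustic}, which have the same datum, are bounded in $L^2$, and have this property. Their difference $d$ satisfies
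$$\norm{d(t)}_{L^2}\leq\int_0^t(t-s)^{-1/2}s^{-1/2}\zeta(s)\norm{d(s)}_{L^2}\,ds,$$
with $\zeta$ bounded and $\zeta(s)\to0$ as $s\to0$. Hence $d=0$. Thus $\bar h=h^{NS}$, and $\sW$ does not depend on the subsequence.

On $[\tau_*,T']$, Step 3 gives the energy estimates
\begin{align*}
\tfrac d{dt}\norm\sW^2_{L^2}+\nu_a\norm{\nabla\sW}^2_{L^2}&\leq C\|h^{NS}\|^2_{L^\infty}\norm\sW^2_{L^2},\\
\tfrac d{dt}\norm\sW^2_{H^2}+\nu_a\norm{\nabla\sW}^2_{H^2}&\leq C\big(\|h^{NS}\|^2_{W^{2,\infty}}+\norm\sW^2_{H^1}\big)\norm\sW^2_{H^2}.
\end{align*}
By Gr\"onwall's lemma and \eqref{short}, $\|\overline W\|_{H^2}\leq\bar K_0$ on $[\tau_*,T']$, with $\bar K_0$ independent of $\bar K$ and of the subsequence. Choose $\bar K>\bar K_0$. Then $T'_\eps=T$ for all small $\eps$, and the whole family $\widetilde W$ converges. With \eqref{close}, this proves the theorem for finite $T$.

Suppose finally that $T^*=\infty$. Then $h^{NS}$ decays exponentially, and the two energy estimates give $\|\overline W(t)\|_{H^2}\to0$ as $t\to\infty$. Moreover $\limsup_{\eps\to0}\mathsf n_2(T)\leq\|\overline W(T)\|_{H^2}$ for each finite $T$. For large $T$, Lemma \ref{lem:restart} gives global existence. With \eqref{h0} and \eqref{slave}, it also gives
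$$\limsup_{\eps\to0}\ \sup_{t\geq T}\norm{h_\eps(t)}_\cE\lesssim\|\overline W(T)\|_{H^2}.$$
Letting $T\to\infty$ shows that the convergence is uniform on $[\tau,\infty)$. \qed

\end{document}
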